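\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\allowdisplaybreaks
\title{\bf Intrinsic Wasserstein complexity penalization priors: invariant joint priors without compact level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wasserstein complexity penalization (WCP) priors give an exponential distribution to the Wasserstein distance from a base measure. For one parameter they are invariant under reparameterization. For several parameters, the existing construction depends on the coordinates, and it needs a smooth distance with no critical points and compact level sets. We construct a joint WCP prior that is invariant under all reparameterizations and needs none of these three conditions. It exists for every locally Lipschitz, topologically identifiable model, in every dimension and for every order of the distance. It has an explicit density, and it is uniform on a level set whenever a uniform distribution exists there. Counterexamples show that the assumptions cannot be dropped, and that no general rule can use Wasserstein distances alone. We apply the construction to Gaussian and generalized Pareto models, and we obtain joint WCP priors for Mat\'ern fields on bounded domains of any dimension, with known or unknown smoothness.
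\end{abstract}

\section{Introduction}\label{sec:intro}

A rule for constructing priors should depend on the statistical model and on choices that the user can interpret. The parameterization is seldom such a choice, and independence from it is the classical argument for the prior of \citet{jeffreys}. For a single parameter, the penalizing complexity (PC) priors of \citet{simpson} share this property. They rely on the Kullback--Leibler divergence (KLD), which is often infinite, and \citet{bsx} therefore replaced it by the Wasserstein distance. Their WCP prior for a model $\{\mu_\theta:\theta\in\Theta\subset\R^d\}$ can be summarized in three principles.

\smallskip
\noindent\textbf{1. Distance from a base measure:} The complexity of $\mu_\theta$ is its Wasserstein distance $W(\theta)$ from a simplest measure $\mu_b$.

\noindent\textbf{2. Constant rate:} The distance has an exponential distribution, truncated to its range, with a rate $\eta$ set by the user.

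\noindent\textbf{3. Uniformity:} Given the distance, the prior is uniform on the corresponding level set.
\smallskip

For $d=1$ the result is invariant under reparameterization \citep[Proposition~1]{bsx}. For $d>1$, uniformity refers to Euclidean area in $\Theta$, and $W$ is assumed to be $C^1$ with nonvanishing gradient and compact level sets \citep[Definition~4 and Assumption~2]{bsx}. Invariance is then lost, already in linear regression.

\begin{example}\label{ex:reg}
Let $\mu_\beta=\N(X\beta,I)$, where $X$ has full column rank, and let $\mu_b=\mu_0$. Then $W(\beta)=\|X\beta\|$. By the coarea formula, Principle~3 gives a density that is proportional to $\|X^\top X\beta\|$ on each level set. Applying the principle to $(X^\top X)^{1/2}\beta$ and transforming back gives a density that is constant on each level set. The two priors differ unless $X^\top X$ is a multiple of the identity.
\end{example}

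\citet{fuglstad} pointed out the same defect in multivariate PC priors, and used a two-step construction for Mat\'ern fields instead. \citet{bsx} deal with it by fixing a reference parameterization, and they leave WCP priors for Mat\'ern fields on bounded domains as an open direction. \citet{lirubio} obtained an invariant prior from the Wasserstein information matrix of \citet{lizhao}. Their prior does not penalize complexity, and it is improper for location-scale models.

Following Jeffreys and \citet{lirubio}, one can try to measure the area of a level set in the Wasserstein metric. This restores invariance but does not always give a prior. We show that the area is infinite both for the generalized Pareto model and for Mat\'ern fields, so that the invariant form of Principle~3 cannot hold in these cases.

Our main result, Theorem~\ref{thm:main}, overcomes this obstacle. It gives a single formula for a proper and invariant prior that obeys Principles~1 and~2, and obeys Principle~3 whenever the area is finite. On a level set of infinite area, the formula locates the places where the area accumulates and applies Principle~2 a second time to shrink away from them. In the two models just mentioned, this leads to the exponential distribution and to the constant field as secondary base models, although neither is supplied as an input.

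Section~\ref{sec:prior} defines the prior and determines how far its assumptions can be weakened. Section~\ref{sec:app} contains the applications, and Section~\ref{sec:disc} a discussion. Three appendices give the technical details and the proofs.

\section{Intrinsic WCP priors}\label{sec:prior}

\subsection{Notation and preliminaries}

Let $(\X,\dd)$ be a complete separable metric space and $p\in[1,\infty)$. On the set $P_p(\X)$ of probability measures with finite $p$th moment, the Wasserstein distance is
\[
W_p(\mu,\mu')=\inf_\gamma\Bigl(\int \dd(x,y)^p\,d\gamma(x,y)\Bigr)^{1/p},
\]
where $\gamma$ ranges over the couplings of $\mu$ and $\mu'$. Let $\Theta\subset\R^d$ be nonempty, open and connected, with $d\ge1$. Let $M=\{\mu_\theta:\theta\in\Theta\}\subset P_p(\X)$, and let $\mu_b$ belong to the closure of $M$. We write $W(\mu)=W_p(\mu,\mu_b)$, $W(\theta)=W(\mu_\theta)$ and $c=\sup_M W$, and put
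\[
S_w=\{\mu\in M:W(\mu)=w\},\qquad e_\eta(w)=\frac{\eta e^{-\eta w}}{1-e^{-\eta c}},\qquad 0<w<c.
\]
By a \emph{WCP prior} we mean a probability measure on $M$ under which $W$ has density $e_\eta$.

\begin{assumption}\label{ass}
\leavevmode
\begin{enumerate}
\item The map $\theta\mapsto\mu_\theta$ is a homeomorphism from $\Theta$ onto $(M,W_p)$.
\item For a fixed $q\in[1,p]$, this map is locally Lipschitz with respect to $W_q$, and $\theta\mapsto W(\theta)$ is locally Lipschitz.
\end{enumerate}
\end{assumption}

The first condition says that the parameter is identifiable and is a continuous function of the measure. The default in the second is $q=p$, and the condition on $W(\theta)$ is then automatic. The choice $q=1$ admits discrete families such as the Poisson family, which is not Lipschitz with respect to $W_2$.

By \citet{kirchheim}, for almost every $\theta$ there is a seminorm $N_\theta$ on $\R^d$ such that
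\[
W_q(\mu_{\theta+v},\mu_\theta)=N_\theta(v)+o(\|v\|).
\]
The \emph{area measure} $A_w$ is the $(d-1)$-dimensional Hausdorff measure $\Hm^{d-1}$ of the metric space $(S_w,W_q)$. We call a probability measure on $S_w$ \emph{uniform} if it is a multiple of $A_w$.

\subsection{Definition and properties}

To find out where the area accumulates, we view the level set in a second metric that makes it totally bounded.

\begin{definition}
A \emph{gauge} is a Borel function $\rho$ on the pairs $(\mu,\mu')\in M^2$ with $W(\mu)=W(\mu')>0$, whose restriction to each $S_w$ is a totally bounded metric inducing the $W_p$ topology.
\end{definition}

\begin{lemma}\label{lem:gauge}
A gauge always exists. If closed balls in $\X$ are compact, as for $\X=\R^k$, then
\begin{equation}\label{eq:gauge}
\rho(\mu,\mu')=\inf_\gamma\int\min\{\dd(x,y)/w,\,1\}\,d\gamma(x,y),\qquad \mu,\mu'\in S_w,
\end{equation}
is a gauge for every model. We call it the standard gauge.
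\end{lemma}

\begin{definition}[Intrinsic WCP priors]\label{def:prior}
Fix a gauge $\rho$ and $\eta,\lambda>0$. For $\mu\in S_w$, define
\begin{align*}
R(\mu)&=\sup\bigl\{r\ge0: A_w\{\mu':\rho(\mu,\mu')<r\}<\infty\bigr\},\\
V(\mu)&=w^{1-d}\,A_w\{\mu':R(\mu')\ge R(\mu)\}.
\end{align*}
With $z(w)=\int_{S_w}e^{-\lambda V}dA_w$, the \emph{intrinsic WCP prior} is
\[
\Pi=\int_0^c e_\eta(w)\,Q_w\,dw,\qquad dQ_w=\frac{e^{-\lambda V}}{z(w)}\,dA_w .
\]
\end{definition}

Thus $R(\mu)$ is the distance from $\mu$ to the places where the area becomes infinite. The number $V(\mu)$ is the area, made free of units, of the models that are at least as far from these places as $\mu$ is.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold.
\begin{enumerate}
\item[(i)] For almost every $w\in(0,c)$ we have $0<z(w)<\infty$, and $\Pi$ is a well-defined WCP prior.
\item[(ii)] The prior depends on the parameterization only through the set $M$. Hence, for every Borel bijection $\vartheta=g(\theta)$, the prior for $\vartheta$ is the image under $g$ of the prior for $\theta$. Moreover, suppose that the standard gauge is used and that $T$ is a bijection of $\X$ that multiplies distances by $a>0$. Then the prior built from $(T_\#M,T_\#\mu_b,\eta/a,\lambda)$ is the image of $\Pi$.
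\item[(iii)] The parameter $\theta$ has the Lebesgue density
\begin{equation}\label{eq:density}
\pi(\theta)=e_\eta(W(\theta))\,\frac{e^{-\lambda V(\mu_\theta)}}{z(W(\theta))}\,J(\theta),\qquad
J(\theta)=\frac{\omega_{d-1}\,\|\nabla W(\theta)\|}{\Hm^{d-1}\{v\perp\nabla W(\theta):N_\theta(v)\le1\}},
\end{equation}
where $\omega_n$ is the volume of the unit ball of $\R^n$ and $J=0$ where $\nabla W=0$. The density is positive almost everywhere on $\{J>0\}$. If $N_\theta(v)^2=v^\top Gv$, then $J^2=\nabla W^\top\adj(G)\nabla W$.
\item[(iv)] For almost every $w$, the following holds. If $A_w(S_w)<\infty$, then $Q_w$ is uniform, whatever $\lambda$ and $\rho$ are. If $A_w(S_w)=\infty$, then no uniform distribution exists. In that case, if the level sets of $R$ are $A_w$-null, then $V$ is exponential with rate $\lambda$ under $Q_w$.
\end{enumerate}
\end{theorem}

For $d=1$ and injective $W$, formula \eqref{eq:density} is $e_\eta(W)|W'|$. This is the one-sided univariate prior of \citet{bsx}, so (ii) extends their invariance result to every dimension.

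\begin{remark}
The proof of (i), (iii) and (iv) uses only a locally Lipschitz function $W$ with range between $0$ and $c$, a metric for which the parameterization is locally Lipschitz, and a gauge. With the Euclidean metric of $\Theta$ and level sets of finite area, \eqref{eq:density} becomes $e_\eta(W)\|\nabla W\|/\mathrm{Area}$. This is the multivariate prior of \citet{bsx}, now without their gradient and compactness conditions. With $W=\sqrt{2\,\mathrm{KLD}}$ and the Hellinger metric, we obtain an invariant multivariate PC prior whenever the analogue of Assumption~\ref{ass} holds.
\end{remark}

\subsection{Sharpness of the assumptions}

Call a prior \emph{symmetric} if it is preserved by every isometry of $\X$ that preserves $M$ and $\mu_b$. Any rule with the properties in Theorem~\ref{thm:main}(ii) produces symmetric priors.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
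\item[(a)] For $\X=\R^k$, Assumption~\ref{ass}(1) alone suffices for an explicit WCP prior that has both invariance properties of Theorem~\ref{thm:main}(ii) and whose conditional law given $W=w$ has support $S_w$.
\item[(b)] There is a Gaussian model on $\R^2$ that satisfies Assumption~\ref{ass}(1), with $W(\theta)=\|\theta\|$, for which no symmetric prior has a Lebesgue density.
\item[(c)] There is an injective Gaussian model on $\R^4$ that satisfies Assumption~\ref{ass}(2) and has no symmetric prior.
\item[(d)] There is a model on a Hilbert space that satisfies Assumption~\ref{ass} and has no symmetric prior.
\item[(e)] There is a model on $\R$ that satisfies Assumption~\ref{ass} with $p=q=2$, and on which no probability measure is invariant under all $W_2$-isometries of $M$ that preserve $W$.
\end{enumerate}
\end{theorem}

By (a) and (b), the Lipschitz condition is needed for a density but not for existence. By (c), injectivity cannot replace Assumption~\ref{ass}(1). By (d), there is no canonical gauge for all models on a general sample space. By (e), no rule that sees only the $W_2$ distances among the models and the base measure can work for all models, so an ingredient such as the gauge is unavoidable. The example in (e) is built from the exotic isometric flow of \citet{kloeckner}.

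\section{Applications of intrinsic WCP priors}\label{sec:app}

\subsection{Gaussian models and linear regression}

For the usual finite-dimensional Gaussian models, all three principles hold and $\lambda$ plays no role.

\begin{proposition}\label{prp:gauss}
Let $\X=\R^k$ and $p=q=2$.
\begin{enumerate}
\item Let $\mu_\theta=\N(m(\theta),\Sigma(\theta))$ satisfy Assumption~\ref{ass}, with $m$ and $\Sigma$ semialgebraic. Then $A_w(S_w)<\infty$ for all but finitely many $w$.
\item In Example~\ref{ex:reg}, with $\beta\in\R^d$,
\[
\pi(\beta)=\frac{\Gamma(d/2)\det(X^\top X)^{1/2}}{2\pi^{d/2}}\;\frac{\eta e^{-\eta\|X\beta\|}}{\|X\beta\|^{d-1}} .
\]
\item For the family of all nonsingular $\N(m,\Sigma)$, with $\mu_b=\delta_0$,
\[
\pi(m,\Sigma)\propto W^{1-d}e^{-\eta W}\prod_{i\le j}(\alpha_i+\alpha_j)^{-1/2}.
\]
Here $W^2=\|m\|^2+\tr\Sigma$, $d=k(k+3)/2$, and the $\alpha_i$ are the eigenvalues of $\Sigma$.
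\end{enumerate}
\end{proposition}

Part 1 covers, for instance, a stationary autoregression of any order with unknown variance, observed at more consecutive times than its order. Part 2 has the form that \citet{simpson} obtained for quadratic distances. The product in part 3 is the Bures volume element \citep[cf.][]{sommers}, and $k=1$ gives the prior for a normal mean and standard deviation in \citet{bsx}.

\subsection{Extreme value statistics models}

Consider the generalized Pareto distribution with survival function $(1+\xi x/\sigma)^{-1/\xi}$, for $\sigma>0$ and $0<\xi<1$. Take $p=q=1$, $\mu_b=\delta_0$ and the standard gauge. Then $W=\sigma/(1-\xi)$.

\begin{proposition}\label{prp:gp}
Every level curve has infinite length, and
\[
\pi(\sigma,\xi)=\frac{\eta}{1-\xi}\exp\Bigl(-\frac{\eta\sigma}{1-\xi}\Bigr)\,\lambda\ell'(\xi)e^{-\lambda\ell(\xi)},
\]
where $\ell(0)=0$ and
\[
\ell'(\xi)=\frac{2}{\xi^2}\max_{y>0}\;e^{-y(1-\xi)/\xi}\,(y-1+e^{-y}).
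\]
As $x\to1$, we have $\Pi(\xi>x)\sim C(1-x)^{2\lambda/e}$ for some $C>0$.
\end{proposition}

The joint prior of \citet{bsx} is this density without the factor $\lambda\ell'e^{-\lambda\ell}$, and it makes $\xi$ uniform. The new factor penalizes the Wasserstein arc length from the exponential distribution, which is the base model chosen by \citet{opitz}.

\subsection{Mat\'ern fields on bounded domains}

Let $D\subset\R^k$ be nonempty, bounded and open, and let $\X=L^2(D)$. Let $\mu_{\sigma,\kappa,\nu}$ be the centered Gaussian measure whose covariance operator $C$ has kernel $\sigma^2r(\|s-t\|)$, where
\[
r(h)=\frac{2^{1-\nu}}{\Gamma(\nu)}(\kappa h)^\nu K_\nu(\kappa h).
\]
Take $p=q=2$ and $\mu_b=\delta_0$, so that $W=\sigma|D|^{1/2}$. On $S_w$ we use the normalized Hilbert--Schmidt distance $\rho(\mu,\mu')=\|C-C'\|_{\HS}/w^2$.

\begin{theorem}\label{thm:matern}
Let $k\ge1$.
\begin{enumerate}
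\item Assumption~\ref{ass} holds and $\rho$ is a gauge, both for $(\sigma,\kappa,\nu)\in(0,\infty)^3$ and for $(\sigma,\kappa)\in(0,\infty)^2$ with $\nu$ fixed. In both cases the intrinsic prior has an almost everywhere positive density. Under it, $\sigma$ is exponential with rate $\tilde\eta=\eta|D|^{1/2}$ and is independent of the other parameters.
\item For fixed $\nu$, every level curve has infinite length, and
\[
\pi(\sigma,\kappa)=\tilde\eta e^{-\tilde\eta\sigma}\,\lambda\ell'(\kappa)e^{-\lambda\ell(\kappa)},\qquad
\ell'(\kappa)^2=\frac1{2|D|}\sum_{i,j}\frac{\langle e_i,(\partial_\kappa C)e_j\rangle^2}{\alpha_i+\alpha_j}.
\]
Here $\ell(0)=0$, $C$ is taken at $\sigma=1$, and $(\alpha_i,e_i)$ are its eigenpairs.
\item Let $c_*=\{\nu k/(2\nu+k+2)\}^{1/2}$. Then $\kappa\ell'(\kappa)\le c_*$ for all $\kappa$, and $\kappa\ell'(\kappa)\to c_*$ as $\kappa\to\infty$. Further,
\[
\Pi(\kappa>t)=t^{-\lambda c_*+o(1)}\quad(t\to\infty),\qquad
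\Pi(\kappa<t)=t^{\min(\nu,1)+o(1)}\quad(t\to0).
\]
\end{enumerate}
\end{theorem}

Here $\ell$ is the normalized Wasserstein arc length from the constant field. The PC prior of \citet{fuglstad} also shrinks towards zero variance and infinite range. It is derived for a field on all of $\R^k$, with $k\le3$ and fixed $\nu$, and it gives $\kappa$ a Weibull distribution. The intrinsic prior has no restriction on $k$ and allows unknown $\nu$. It depends on $D$, but its two tail exponents do not.

\section{Discussion}\label{sec:disc}

Joint WCP priors can be made invariant under all reparameterizations, and compact level sets are not needed for this. Uniformity on level sets cannot be kept in general, but it is kept whenever the Wasserstein area is finite. The prior is then the only one that satisfies the three principles for the given $q$.

When the area is infinite, we do not claim uniqueness. The prior involves a second rate $\lambda$ and a gauge, and Theorem~\ref{thm:sharp} shows only that some additional ingredient is required. For Mat\'ern fields with unknown smoothness, the density is given by \eqref{eq:density}, but we have not found a simpler expression for $V$. Efficient numerical evaluation of this prior remains to be studied.

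\appendix

\section{Details about the Wasserstein distance}

We use the following facts from \citet[Chapter~6]{villani}. The space $P_p(\X)$ is separable, and finitely supported measures are dense in it. Convergence in $W_p$ is equivalent to weak convergence together with uniform integrability of $\dd(x_0,\cdot)^p$. For a bounded ground metric, $W_1$ metrizes weak convergence.

\begin{proof}[Proof of Lemma~\ref{lem:gauge}]
Let $(\zeta_n)$ be dense in $P_p(\X)$. The map $\mu\mapsto(\min\{W_p(\mu,\zeta_n),1\})_n$ is a topological embedding into the compact metric space $[0,1]^{\mathbb N}$. The pulled-back metric is therefore a gauge.

Now suppose that closed balls are compact. The function \eqref{eq:gauge} is continuous, and on $S_w$ it metrizes weak convergence. The $p$th moments are bounded on $S_w$, so $S_w$ is tight, and hence totally bounded for $\rho$. It remains to show that weak convergence $\mu_n\to\mu$ within $S_w$ implies $W_p$ convergence.

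Let $\gamma_n$ be an optimal coupling of $\mu_n$ and $\mu_b$. Every subsequence has a further subsequence along which $\gamma_n$ converges weakly to a coupling $\gamma$ of $\mu$ and $\mu_b$. Then
\[
w^p\le\int\dd^p\,d\gamma\le\liminf_n\int\dd^p\,d\gamma_n=w^p .
\]
Since the integrals converge, $\dd^p$ is uniformly integrable under these $\gamma_n$. We have $\dd(x_0,x)^p\le2^{p-1}\{\dd(x,y)^p+\dd(x_0,y)^p\}$, and the second marginal is fixed. So $\dd(x_0,\cdot)^p$ is uniformly integrable under the corresponding $\mu_n$, which proves the claim.
\end{proof}

The next lemma is a form of the known Bures--Wasserstein metric \citep{takatsu,masarotto}. We prove it because both variational expressions are needed.

\begin{lemma}\label{lem:speed}
Let $B_t$ be Hilbert--Schmidt operators between real separable Hilbert spaces, differentiable at $t=0$ in the Hilbert--Schmidt norm with derivative $\dot B$. Put $B=B_0$, $C=BB^*$ and $\dot C=\dot BB^*+B\dot B^*$, and suppose that $C$ is injective, with eigenpairs $(\alpha_i,e_i)$. Then $W_2(\N(0,B_tB_t^*),\N(0,C))/|t|$ converges, as $t\to0$, to
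\[
\inf_\Omega\|\dot B+B\Omega\|_{\HS}
=\sup_H\frac{\tr(H\dot C)}{2\sqrt{\tr(HCH)}}
=\Bigl(\frac12\sum_{i,j}\frac{\langle e_i,\dot Ce_j\rangle^2}{\alpha_i+\alpha_j}\Bigr)^{1/2}.
\]
Here $\Omega$ ranges over bounded skew operators and $H$ over nonzero bounded symmetric operators.
\end{lemma}

\begin{proof}
Applying two operators to the same white noise gives
\begin{equation}\label{eq:coupling}
W_2(\N(0,BB^*),\N(0,B'B'^*))\le\|B-B'\|_{\HS}.
\end{equation}
Taking $B'=B_te^{t\Omega}$ bounds the upper limit by the infimum. For any coupling $(Y_t,Y_0)$ of the two measures,
\begin{align*}
|\E\langle Y_t,HY_t\rangle-\E\langle Y_0,HY_0\rangle|&=|\E\langle Y_t-Y_0,H(Y_t+Y_0)\rangle|\\
&\le(\E\|Y_t-Y_0\|^2)^{1/2}(\|HB_t\|_{\HS}+\|HB\|_{\HS}).
\end{align*}
The left side is $|t\tr(H\dot C)|+o(t)$, so the lower limit is at least the supremum. The supremum equals $\sup_H\langle\dot B,HB\rangle_{\HS}/\|HB\|_{\HS}$.

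The subspaces $\{B\Omega\}$ and $\{HB\}$ are orthogonal, so the infimum equals the supremum if their sum is dense. Let $F$ be orthogonal to both. Then $B^*F$ is symmetric and $S=FB^*$ is skew. Thus $CS=B(B^*F)B^*$ is symmetric, which means that $CS+SC=0$. In the eigenbasis this reads $(\alpha_i+\alpha_j)S_{ij}=0$, so $S=0$. It follows that $CF=BF^*B=S^*B=0$, and hence $F=0$.

Finally, $4\tr(HCH)=2\sum_{i,j}H_{ij}^2(\alpha_i+\alpha_j)$. The Cauchy--Schwarz inequality bounds the supremum by the series. Finite sections of $H_{ij}=\dot C_{ij}/(\alpha_i+\alpha_j)$ attain this bound in the limit.
\end{proof}

\section{Technical details on intrinsic WCP priors}

Write $L_w=\{\theta\in\Theta:W(\theta)=w\}$. We use three published results.

\smallskip
\noindent\textbf{Coarea formula} \citep[Section~3.2]{federer}. For locally Lipschitz $W$ and Borel $g\ge0$,
\[
\int_\Theta g\,\|\nabla W\|\,d\theta=\int\!\!\int_{L_w}g\,d\Hm^{d-1}\,dw .
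\]
If $d\ge2$, then for almost every $w$ countably many $C^1$ hypersurfaces cover $\Hm^{d-1}$-almost all of $L_w$.

\noindent\textbf{Metric area formula} \citep{kirchheim}. Let $F$ be an injective locally Lipschitz map from an open subset of $\R^n$ to a metric space. Its metric differential $N_u$ exists almost everywhere, and for Borel $K$,
\[
\Hm^n(F(K))=\int_K\frac{\omega_n}{\mathrm{Leb}\{v:N_u(v)\le1\}}\,du .
\]

\noindent\textbf{Dimension theory} \citep[Chapters~III, IV and VII]{hw}. Let $d\ge2$. A separable metric space with $\Hm^{d-1}=0$ has topological dimension at most $d-2$. A countable union of compact subsets of $\R^d$ of dimension at most $d-2$ has dimension at most $d-2$. A set of such dimension cannot disconnect a connected open subset of $\R^d$.
\smallskip

Let $\Theta_1$ be the Borel set where $N_\theta$ exists and $W$ is differentiable with $\nabla W\ne0$. Put $j=J/\|\nabla W\|$ on $\Theta_1$ and $j=0$ elsewhere.

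\begin{lemma}\label{lem:area}
Under Assumption~\ref{ass}, there is a Borel null set $Z\subset(0,c)$ such that, for $w\in(0,c)\setminus Z$, the measure $A_w$ is nonzero and finite on compact sets, and
\begin{equation}\label{eq:area}
A_w\{\mu_\theta:\theta\in E\cap L_w\}=\int_{E\cap L_w}j\,d\Hm^{d-1}\qquad\text{for all Borel }E\subset\Theta .
\end{equation}
Moreover, $w\mapsto A_w$ is a Borel kernel on $(0,c)\setminus Z$.
\end{lemma}

\begin{proof}
Apply the coarea formula to the indicator of $\Theta\setminus\Theta_1$, and to the indicators of the open rational boxes with closure in $\Theta$. Outside a Borel null set $Z$, we find that $\Hm^{d-1}(L_w\setminus\Theta_1)=0$ and that the measures of the boxes are finite Borel functions of $w$. By a monotone class argument, the restrictions of $\Hm^{d-1}$ to the sets $L_w$ form a locally finite Borel kernel. Since the parameterization is a locally Lipschitz homeomorphism, $A_w$ is finite on compact sets.

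For $d=1$, both sides of \eqref{eq:area} count points, and $L_w\ne\emptyset$ by connectedness. Let $d\ge2$, and enlarge $Z$ so that the covering by hypersurfaces holds. Let $\varphi$ be a $C^1$ parameterization of one of them. Almost every $u\in\varphi^{-1}(L_w)$ is a density point of this set and has $\varphi(u)\in\Theta_1$. At such a point, $W\circ\varphi$ has derivative zero, so the range of $D\varphi(u)$ is $\nabla W^\perp$. The metric differential of $u\mapsto\mu_{\varphi(u)}$ is $N_{\varphi(u)}\circ D\varphi(u)$. The integrand in the metric area formula is therefore $j(\varphi(u))$ times the Euclidean Jacobian of $\varphi$. This proves \eqref{eq:area} on each hypersurface. Locally Lipschitz maps preserve $\Hm^{d-1}$-null sets, so \eqref{eq:area} holds in general, and the kernel property follows.

Finally, $L_w$ disconnects $\Theta$, because $W$ takes values on both sides of $w$. Hence some compact subset of $L_w$ has dimension at least $d-1$. Its image in $(S_w,W_q)$ is homeomorphic to it, and so has positive $\Hm^{d-1}$ measure.
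\end{proof}

\begin{lemma}\label{lem:curve}
Let $d=2$, and let $S_w$ be an injective locally Lipschitz curve $(\mu_t)_{t_0<t<t_1}$. Let $w\ell(t)$ be its length between $t_0$ and $t$. Suppose that $\ell(t)$ is finite and tends to infinity as $t\to t_1$. Suppose also that $g(t)=\lim_{t'\to t_1}\rho(\mu_t,\mu_{t'})$ exists and is strictly decreasing. Then $V(\mu_t)=\ell(t)$, and $t$ has density $\lambda\ell'e^{-\lambda\ell}$ under $Q_w$.
\end{lemma}

\begin{proof}
A $\rho$-ball around $\mu_t$ with radius less than $g(t)$ omits a final segment of the curve, so it has finite length. A ball with radius greater than $g(t)$ contains a final segment, so it has infinite length. Thus $R(\mu_t)=g(t)$, and $\{R\ge R(\mu_t)\}=\{\mu_s:s\le t\}$. The claims follow since $dA_w=w\ell'(t)\,dt$.
\end{proof}

\section{Proofs of results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Fix $w\notin Z$ and put $\bar A=w^{1-d}A_w$. The space $S_w$ is locally compact, $\rho$ induces its topology, and $A_w$ is finite on compact sets. Hence $R>0$ everywhere on $S_w$.

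Let $t>0$. By total boundedness, $\{R\ge t\}$ is covered by finitely many $\rho$-balls of radius $t/2$ centered in this set, and each of them has finite area. So $m(t)=\bar A\{R\ge t\}$ is finite. Thus $V=m(R)<\infty$, and $z(w)>0$ because $A_w\ne0$.

For $v>0$, the set $I=\{t\in(0,\infty]:m(t)\le v\}$ is empty or an upper interval. Continuity of measures from below gives
\[
\bar A\{V\le v\}=\bar A\{R\in I\}=\sup_{t\in I}m(t)\le v ,
\]
where $\sup\emptyset=0$. Consequently,
\[
w^{1-d}z(w)=\int_0^\infty\lambda e^{-\lambda v}\,\bar A\{V\le v\}\,dv\le1/\lambda .
\]
The supremum defining $R$ can be taken over rational $r$. Since $A_w$ is a Borel kernel and $\rho$ is Borel, the functions $R$, $V$ and $z$ are Borel off the exceptional levels. So $Q_w$ is a probability kernel carried by $S_w$, and $\Pi$ is a WCP prior.

(ii) The integer $d$ is the topological dimension of $M$. All other objects in Definition~\ref{def:prior} are defined from the measures in $M$, without reference to $\theta$. This gives the first claim. The map $T_\#$ multiplies $W$ and $c$ by $a$, multiplies areas by $a^{d-1}$, and preserves the standard gauge. It therefore preserves $R$ and $V$, and it maps $Q_w$ to the new conditional law at level $aw$. Finally, $aW$ has the truncated exponential law with rate $\eta/a$ on $(0,ac)$.

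(iii) By \eqref{eq:area}, for Borel $E\subset\Theta$,
\[
\Pi(\theta\in E)=\int_0^c\int_{E\cap L_w}\frac{e_\eta(w)}{z(w)}\,e^{-\lambda V(\mu_\theta)}j(\theta)\,d\Hm^{d-1}(\theta)\,dw .
\]
The coarea formula turns this into $\int_E\pi\,d\theta$. It also shows that $\nabla W=0$ almost everywhere on $W^{-1}(Z\cup\{0,c\})$, where we set $\pi=0$. Positivity follows because $V$ and $z$ are finite on the other levels. In the quadratic case, $j^2$ is the determinant of the form $G$ restricted to $n^\perp$, where $n=\nabla W/\|\nabla W\|$. This determinant is $n^\top\adj(G)n$.

(iv) If the area is finite, then $R\equiv\infty$ and $V$ is constant on $S_w$, so $Q_w$ is uniform. If it is infinite, no multiple of $A_w$ is a probability measure, and $R$ is bounded by the $\rho$-diameter of $S_w$. If in addition the level sets of $R$ are null, then $m$ is continuous and decreases from $\infty$ to $0$. Then $\bar A\{V\le v\}=v$ for all $v>0$, so $V$ is exponential under $Q_w$.
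\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(a) Fix $w\in(0,c)$. Let $\zeta$ be the empirical measure of the points $Y_i+wG_i$, $1\le i\le n$. Here $n$ is geometric with parameter $1/2$, $Y_i\sim\mu_b$ and $G_i\sim\N(0,I)$, all independent. The law of $\zeta$ charges every nonempty open subset of $P_p(\R^k)$. Take independent copies $\zeta_0,\zeta_1,\dots$ and an independent exponential variable $r$ with mean $w$, and put
\[
K_0=\{\mu\in S_w:W_p(\mu,\zeta_0)\le r\}.
\]
Let $\mu\in S_w$, and let $\varepsilon$ be so small that the closed $\varepsilon$-ball around $\mu$ in $M$ is compact. The event $\{W_p(\zeta_0,\mu)<\varepsilon/3<r<\varepsilon/2\}$ has positive probability. On this event, $K_0$ is a nonempty compact subset of that ball.

Condition on $K_0$ being nonempty and compact, and let $K_i$ be the set of minimizers of $W_p(\cdot,\zeta_i)$ on $K_{i-1}$. The sets $K_i$ are nonempty, compact and decreasing. Any two points in their intersection have the same distance to each $\zeta_i$, $i\ge1$, and this sequence is almost surely dense. So the intersection is a single point. Its law has support $S_w$ by the preceding paragraph, and we mix these laws with $e_\eta$. The construction does not involve $\theta$, and it commutes in law with similarities of $\R^k$.

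For measurability, regard $K_0$ as a closed subset of $\Theta$. It meets a compact set $E$ exactly when
\[
\min_{\theta\in E}\bigl\{|W(\theta)-w|+(W_p(\mu_\theta,\zeta_0)-r)_+\bigr\}=0,
\]
which is a Borel condition on $(w,\zeta_0,r)$. Open and closed subsets of $\Theta$ are $\sigma$-compact. Hence $K_0$ is a measurable random set and, using an exhaustion of $\Theta$, the conditioning event is Borel. The measurable maximum theorem \citep[Theorem~18.19]{ab} shows that each $K_i$ is measurable. The selected point lies in a closed set exactly when every $K_i$ meets that set, so it is measurable too.

(b) Let $h$ be a homeomorphism of the circle that maps a null set onto a set of full measure. For $\theta=r(\cos t,\sin t)\neq0$, put $\mu_\theta=\N(r(\cos h(t),\sin h(t)),I)$, and let $\mu_b=\N(0,I)$. The $W_p$ distance between two translates of a measure is the length of the translation. So Assumption~\ref{ass}(1) holds and $W=r$. Under a symmetric prior $h(t)$ is uniform, and hence $t$ lies in a null set almost surely.

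In the remaining parts, $\theta=(r,t)\in(0,\infty)\times\R$. In each of them, the shift $t\mapsto t+1$ acts on $M$ by a symmetry of the stated kind. No probability measure is invariant under this shift.

(c) Let $\mu_\theta=\N(r\,v(t),I)$ and $\mu_b=\N(0,I)$, where
\[
v(t)=(\cos t,\ \sin t,\ \cos\sqrt2t,\ \sin\sqrt2t).
\]
The model is locally Lipschitz, and it is injective because $\sqrt2$ is irrational. The shift is induced by a rotation of $\R^4$.

(d) In $L^2(\R)$, let $\mu_\theta$ be the Dirac measure at $r\phi(\cdot-t)$, where $\phi$ is the standard normal density, and let $\mu_b=\delta_0$. The inner product of $\phi(\cdot-s)$ and $\phi(\cdot-t)$ is proportional to $e^{-(s-t)^2/4}$, which gives Assumption~\ref{ass}. The shift is induced by a translation of the argument.

(e) For $s\in\R$, let $a_s=e^{2s}/(1+e^{2s})$. Define $g_s\in L^2(0,1)$ to be $-e^{-s}$ on $(0,a_s]$ and $e^s$ on $(a_s,1)$. Then $g_s$ has mean zero, and for $s\le t$,
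\[
\langle g_s,g_t\rangle=(e^t+e^{-t})(1-a_t)e^s=e^{s-t}.
\]
The function $\bar g_t=\int\phi(s-t)g_s\,ds$ is nondecreasing, and $\langle\bar g_s,\bar g_t\rangle=K(s-t)$, where $K=\phi*\phi*e^{-|\cdot|}$. The function $K$ is smooth and even, and its Fourier transform is positive and integrable. Hence $K(h)<K(0)$ for $h\ne0$, and $K(h)\to0$ as $|h|\to\infty$.

Let $\mu_{r,t}$ have quantile function $r\bar g_t$, and let $\mu_b=\delta_0$. On the line, $W_2$ is the $L^2$ distance between quantile functions. Therefore $W=rK(0)^{1/2}$ and
\[
W_2(\mu_{r,t},\mu_{r',t'})^2=K(0)(r^2+r'^2)-2rr'K(t-t').
\]
So Assumption~\ref{ass} holds, and the shift is an isometry of $M$ that preserves $W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:gauss}]
1. The base measure is a limit of Gaussian measures, so it is some $\N(m_b,\Sigma_b)$. By \citet{gelbrich},
\[
W^2=\|m-m_b\|^2+\tr\Sigma+\tr\Sigma_b-2\tr\bigl\{(\Sigma^{1/2}\Sigma_b\Sigma^{1/2})^{1/2}\bigr\}.
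\]
Thus $W$ is a semialgebraic function on the set $E=\{(m(\theta),\Sigma(\theta)^{1/2})\}$, which is semialgebraic of dimension at most $d$. All but finitely many of its fibers therefore have dimension at most $d-1$. Each fiber is bounded, since the Euclidean norm of $(m,\Sigma^{1/2})$ is $W_2(\mu,\delta_0)$. A bounded semialgebraic set of dimension at most $d-1$ has finite $\Hm^{d-1}$ measure \citep[Chapters~4 and 5]{yomdin}. By the coupling in \eqref{eq:coupling}, the natural map from $E$ onto $(M,W_2)$ is $1$-Lipschitz, so $S_w$ has finite area.

2. The map $\mu_\beta\mapsto(X^\top X)^{1/2}\beta$ is an isometry from $M$ onto $\R^d$. It sends $S_w$ to a sphere of area $2\pi^{d/2}w^{d-1}/\Gamma(d/2)$, and the formula follows.

3. Assumption~\ref{ass} holds because $\Sigma^{1/2}$ is a smooth function of $\Sigma$, and $W_2$ convergence implies convergence of $(m,\Sigma)$. By part 1 and scaling, $A_w(S_w)=w^{d-1}A_1(S_1)<\infty$. By Lemma~\ref{lem:speed}, $N_\theta^2$ is the quadratic form
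\[
\|\dot m\|^2+\frac12\sum_{i,j}\frac{\dot\Sigma_{ij}^2}{\alpha_i+\alpha_j}
\]
in an eigenbasis of $\Sigma$. Orthogonal conjugation preserves Lebesgue measure on symmetric matrices, so $\det G\propto\prod_{i\le j}(\alpha_i+\alpha_j)^{-1}$. The function $W$ is $1$-Lipschitz for $W_2$, with equality along the rays $t\mapsto\N(tm,t^2\Sigma)$. Hence $\nabla W^\top G^{-1}\nabla W=1$ and $J=(\det G)^{1/2}$. Now apply \eqref{eq:density}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:gp}]
On the line, $W_1$ is the $L^1$ distance between quantile functions, and also between survival functions. The quantile at level $1-e^{-t}$ is $\sigma(e^{\xi t}-1)/\xi$. Its partial derivatives are locally uniformly bounded in $L^1(e^{-t}dt)$, so the model is locally Lipschitz.

The curve $S_w$ is a dilation of $S_1$, so we work at $w=1$. Put $b=(1-\xi)/\xi$. If $Y$ has mean one and tail index $\xi$, then
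\[
T_b(x)=\E(Y-x)_+=(1+x/b)^{-b},\qquad -\partial_bT_b(x)=e^{-by}u(y),
\]
where $y=\log(1+x/b)$ and $u(y)=y-1+e^{-y}>0$. In particular, $T_b(1)$ is strictly increasing in $\xi$. Both the mean and $T_b(1)$ are continuous for $W_1$, so Assumption~\ref{ass}(1) holds.

The survival function is $-\partial_xT_b$. The speed with respect to $b$ is therefore $\int_0^\infty|\partial_x\partial_bT_b|\,dx$, which is the total variation of $e^{-by}u(y)$ on $(0,\infty)$. This function vanishes at both ends. It is log-concave, since $uu''-u'^2=(1+y)e^{-y}-1\le0$. So the total variation is twice the maximum, and $|db/d\xi|=\xi^{-2}$ gives the formula for $\ell'$.

From $u\le y^2/2$ we get $\ell'(\xi)\le4e^{-2}(1-\xi)^{-2}$, so $\ell$ is finite. From $y-1\le u\le y$, the maximum lies between $e^{-1-b}/b$ and $e^{-1}/b$. Hence
\[
\ell'(\xi)=\frac{2}{e(1-\xi)}+O(1)\qquad(\xi\to1).
\]
Thus the length is infinite, and $e^{-\lambda\ell(x)}\sim C(1-x)^{2\lambda/e}$.

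Finally, $\E\min(Y,1)=1-T_b(1)$ is strictly decreasing in $\xi$ and tends to $0$ as $\xi\to1$. So the curve converges weakly to $\delta_0$, and the function $g$ of Lemma~\ref{lem:curve} is $\E\min(Y,1)$. That lemma and the change of variables $w=\sigma/(1-\xi)$ complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matern}]
We use two standard representations of the Mat\'ern correlation:
\begin{equation}\label{eq:repr}
r(\|x\|)=\int\cos(\omega\cdot x)f(\omega)\,d\omega=\E\exp\{-\|x\|^2/(4T)\}.
\end{equation}
Here $f$ is the probability density proportional to $(\kappa^2+\|\omega\|^2)^{-\nu-k/2}$, and $T$ is gamma distributed with shape $\nu$ and rate $\kappa^2$. Put $a=\sqrt f$ and $\operatorname{cas}=\cos+\sin$. For even $g\in L^2(\R^k)$, let $B[g]:L^2(\R^k)\to L^2(D)$ have kernel $\operatorname{cas}(\omega\cdot s)g(\omega)$. Then
\[
\|B[g]\|_{\HS}=|D|^{1/2}\|g\|_{L^2},\qquad C=B[\sigma a]B[\sigma a]^* .
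\]
The operator $C$ is injective because $f>0$.

\emph{Part 1.} The derivatives of $\log f$ with respect to $\kappa$ and $\nu$ are $O(1+\log(1+\|\omega\|))$, locally uniformly in the parameters. So $\sigma a$ is a $C^1$ function of the parameters with values in $L^2$. By \eqref{eq:coupling}, the model is locally Lipschitz, and Lemma~\ref{lem:speed} applies in every direction.

Convergence in $W_2$ implies convergence of $\sigma$, and of $C$ in the Hilbert--Schmidt norm. Suppose then that $r_n\to r$ in $L^2(D\times D)$. The functions are monotone in $h$, the limit is continuous, and $D$ contains a ball. So $r_n\to r$ pointwise on an interval $(0,h_0)$. By \eqref{eq:repr}, the Laplace transforms of $1/T_n$ converge on an interval. By analyticity, every vague subsequential limit of their laws is the law of $1/T$. Thus $T_n\to T$ in distribution, and
\[
\nu_n\log(1+x/\kappa_n^2)\to\nu\log(1+x/\kappa^2)\qquad\text{for all }x>0 .
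\]
The ratio $\log(1+2y)/\log(1+y)$ is strictly decreasing in $y>0$. Comparing $x=2$ with $x=1$ gives $\kappa_n\to\kappa$, and then $\nu_n\to\nu$. This proves Assumption~\ref{ass}(1), and shows that $\rho$ induces the topology of $S_w$. Total boundedness follows from Helly's selection theorem, as the functions $r$ are monotone with values in $[0,1]$.

Let $v=(v_\kappa,v_\nu)$ be tangent to a level set, with $N_\theta(v)=0$. By Lemma~\ref{lem:speed}, the derivative of $r$ in the direction $v$ vanishes on $(0,h_0)$. This derivative is $\E[\chi(T)e^{-h^2/(4T)}]$, where $\chi(T)=\text{const}+v_\nu\log T-2\kappa v_\kappa T$ is the gamma score. Uniqueness of Laplace transforms gives $\chi=0$, so $v=0$. Hence $J>0$ everywhere, and the density is positive almost everywhere. Dilations of $\X$ preserve $\rho$ and map the laws $Q_w$ to one another. Therefore $\sigma$ is independent of the other parameters.

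\emph{Part 3, upper bound.} Fix $\nu$ and $\sigma=1$, and let a dot denote $\kappa\partial_\kappa$. Define $\ell'$ by the series in part 2. By Lemma~\ref{lem:speed}, $|D|^{1/2}\ell'$ is the speed of the level curve. We have $\dot a=\psi a/2$, where
\[
\psi(\omega)=2\nu-(2\nu+k)\frac{\kappa^2}{\kappa^2+\|\omega\|^2}\in[-k,2\nu].
\]
Under $f$, the ratio $\kappa^2/(\kappa^2+\|\omega\|^2)$ has the beta distribution with parameters $(\nu,k/2)$. So $\psi$ has mean zero and variance $4\nu k/(2\nu+k+2)$. In other words, $\langle a,\dot a\rangle=0$ and $\|\dot a\|=c_*$. Taking $\Omega=0$ in Lemma~\ref{lem:speed} gives $\kappa\ell'\le c_*$.

\emph{Part 3, large $\kappa$.} Let $f_1$, $\psi_1$, $r_1$ and $\dot r_1$ denote the corresponding functions on $\R^k$ at $\kappa=1$. Take a nonzero even $h\in C_c(\R^k)$ with Fourier transform $\hat h$, and let $H$ have kernel $\kappa^kh(\kappa(s-t))$ on $D\times D$. Translations are continuous in $L^1$, so as $\kappa\to\infty$,
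\begin{align*}
\tr(H\dot C)&=\int h(x)\dot r_1(x)\,|D\cap(D+x/\kappa)|\,dx\ \to\ |D|\int\hat h\,\psi_1f_1,\\
\tr(HCH)&=\iint h(x)h(y)r_1(x-y)\,|D\cap(D+x/\kappa)\cap(D+y/\kappa)|\,dx\,dy\ \to\ |D|\int\hat h^2f_1 .
\end{align*}
Lemma~\ref{lem:speed} now gives
\[
\liminf_{\kappa\to\infty}\kappa\ell'(\kappa)\ge\frac{\int\hat h\,\psi_1f_1}{2(\int\hat h^2f_1)^{1/2}} .
\]
Since $f_1$ is bounded, Plancherel's theorem shows that the functions $\hat h$ are dense among the even elements of $L^2(f_1)$. The supremum of the right side is therefore $\|\psi_1\|_{L^2(f_1)}/2=c_*$. Hence $\kappa\ell'(\kappa)\to c_*$.

\emph{Part 3, small $\kappa$.} Write $B[a]=P+F$, where $Pg$ is the constant function $\langle a,g\rangle$ and $F$ has kernel $(\operatorname{cas}(\omega\cdot s)-1)a(\omega)$. Let $0<\gamma<\min(\nu,1)$. The inequality $1-e^{-x}\le x^\gamma$ and \eqref{eq:repr} give
\[
\|F\|_{\HS}^2=2\int_D\{1-r(\|s\|)\}\,ds=O(\E T^{-\gamma})=O(\kappa^{2\gamma}).
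\]
Define the skew operator $\Omega g=\langle a,g\rangle\dot a-\langle\dot a,g\rangle a$. It has operator norm $c_*$ and satisfies $\dot P+P\Omega=0$. Since $\psi$ is bounded, Lemma~\ref{lem:speed} yields
\[
|D|^{1/2}\kappa\ell'(\kappa)\le\|\dot F+F\Omega\|_{\HS}\le\bigl(\tfrac12\sup|\psi|+c_*\bigr)\|F\|_{\HS}=O(\kappa^\gamma).
\]
So $\ell(\kappa)=\int_0^\kappa\ell'$ is finite, and it is $O(\kappa^\gamma)$.

By \eqref{eq:coupling}, the curve converges as $\kappa\to0$ to $\N(0,PP^*)$, the law of a constant field. Its length up to $\kappa$ is at least the $W_2$ distance from this law. That distance is at least the root mean square distance from the field to the subspace of constants. Thus
\[
\ell(\kappa)^2\ge|D|^{-2}\iint_{D\times D}\{1-r(\|s-t\|)\}\,ds\,dt .
\]
Restricting the expectation in \eqref{eq:repr} to $\{T\le1\}$ and to $\{T\le\kappa^{-2}\}$ shows that, for $\kappa\le1$, the right side is at least a positive constant times $\kappa^{2\nu}$ and $\kappa^2$, respectively. Hence $\ell(\kappa)=\kappa^{\min(\nu,1)+o(1)}$ as $\kappa\to0$.

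\emph{Part 2 and the tails.} We have shown that $\ell$ is finite and that $\ell(\kappa)\sim c_*\log\kappa$ as $\kappa\to\infty$. In the same limit, $r\to0$ in $L^2(D\times D)$. The function $g$ of Lemma~\ref{lem:curve} is therefore $\|r\|_{L^2(D\times D)}/|D|$, which is strictly decreasing in $\kappa$. The lemma gives the density in part 2 and the identity $\Pi(\kappa>t)=e^{-\lambda\ell(t)}$. The two tail estimates follow from the asymptotics of $\ell$.
\end{proof}

\end{document}
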